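# Leave-One-Out Adjustments with Many Regressors under Covariate-Adaptive Randomizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regression adjustments under covariate-adaptive randomizations when the regression is arbitrarily misspecified and the number of regressors is comparable to, or larger than, the sample size. In this setting the usual least squares adjustment can be inconsistent. We prove that leave-one-out least squares and ridge adjustments are asymptotically normal, and we estimate their variance consistently. This gives a Wald test with exact asymptotic size and an estimator that is asymptotically at least as efficient as the unadjusted one. We also prove a matching lower bound: under local misspecification, the leave-one-out adjustment is asymptotically minimax among all estimators, including the constant. The bound identifies the cost of robustness, which is determined by the leverages.

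## 1 Introduction

This paper concerns inference on the average treatment effect (ATE) under covariate-adaptive randomizations (CARs). The outcome is adjusted by a regression with $k_n$ regressors, and no model for the outcome is assumed.

Jiang, Li, Miao and Zhang (2023, henceforth JLMZ) proved that the fully saturated OLS estimator $\hat\tau^{adj}$ is asymptotically normal when $k_n$ is proportional to $n$. Their Theorem 3.1 has three restrictions:

- The linear model must be correct up to a mean squared error of order $o(1/n)$.
- Certain functionals of the projection matrices must converge. They verify this for Gaussian covariates and conjecture it more generally.
- $k_n$ must be smaller than every stratum-by-treatment cell.

We remove all three by using leave-one-out fitted values. Some change of estimator is necessary, because $\hat\tau^{adj}$ can be inconsistent under misspecification (Example 2). Theorem 3.1 gives asymptotic normality and a consistent variance estimator. It requires slightly more than two outcome moments, a spectral condition on the Gram matrices, and a Lindeberg condition on the fitted values. For ridge regression with bounded regressors and a suitable penalty, the spectral condition holds for every covariate distribution and every $k_n$. Theorem 4.1 shows that the adjustments can be combined without asymptotic harm. Theorem 5.1 gives the efficiency bound under local misspecification and shows that the leave-one-out estimator attains it.

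**Relation to the literature.** Leave-one-out adjustment is due to Aronow and Middleton (2013), Wager et al. (2016) and Wu and Gagnon-Bartsch (2018). Spiess (2018) studies it decision-theoretically, and Abadie et al. (2025) treat a ridge version in fixed dimension. Our contribution is the theory for large $k_n$.

Without correct specification, and up to logarithms, corrected OLS estimators were known to be normal for $k_n=o(n^{2/3})$ (Lei and Ding, 2021) and for $k_n=o(n^{(d+2)/(d+3)})$ after a correction of fixed degree $d$ (Song, 2025). For the leave-one-out OLS estimator studied here, Chiang, Matsushita and Otsu (2023) reach $k_n=o(n^{3/4})$.

Two papers are closest to ours. Lu, Yang and Wang (2023) allow $k_n\asymp n$, with $k_n<n$, under complete randomization of a finite population. They use the pooled Gram matrix, which makes the estimator quadratic in the assignments, and their efficiency gain in that regime requires sufficiently predictive covariates. Gu, Liu and Ma (2025) treat a similar estimator under CARs, with bounded covariates and $k_n=o(n)$. In observational studies, Jiang, Mukherjee, Sen and Sur (2022) analyze cross-fitting in the proportional regime under Gaussian covariates and correct specification.

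The proof follows the perturbative form of Stein's method and the second-order Poincaré inequalities of Chatterjee (2008, 2009). Related methods are applied to cross-fitted statistics by Austern and Zhou (2020) and Fava (2026). Our main technical step bounds the operator norm of the matrix of second-order deletion effects. The idea of combining adjustments comes from JLMZ and from Cohen and Fogarty (2024).

Section 2 gives the setup. Sections 3, 4 and 5 contain the limit theory, the combination estimator and the efficiency bound. Proofs are in the Appendix.

**Notation.** An event holds *with overwhelming probability* (w.o.p.) if its probability is $1-O(n^{-C})$ for every $C$. We write $a\prec b$ if $|a|\le n^{o(1)}b$, where the factor is deterministic and uniform in unit indices and cell sizes. The constant $C$ may increase, and $\eta>0$ may decrease, from line to line. The symbol $\circ$ denotes the entrywise product.

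## 2 Setup

Unit $i$ has potential outcomes $Y_i(1),Y_i(0)$, covariates $X_i$, a stratum $S_i$ in a finite set $\mathcal S$, and a treatment $A_i\in\{0,1\}$. We observe $Y_i=Y_i(A_i)$, and the target is $\tau=\mathbb E(Y(1)-Y(0))$. The cell $\aleph_{a,s}=\{i:A_i=a,S_i=s\}$ has size $n_{a,s}$. Let $n_s=n_{0,s}+n_{1,s}$ and $\hat p_s=n_s/n$.

**Assumption 1.**

(i) The vectors $(Y_i(1),Y_i(0),S_i,X_i)$ are i.i.d. Their law may depend on $n$, but $p_s=\mathbb P(S=s)>0$ is fixed.

(ii) $\{Y_i(1),Y_i(0),X_i\}_{i\le n}$ is independent of $A^{(n)}=\{A_i\}_{i\le n}$ given $S^{(n)}=\{S_i\}_{i\le n}$.

(iii) $n_{a,s}-\pi_{a,s}n_s=O_P(n^{1/2})$ for fixed $\pi_{1,s}=1-\pi_{0,s}\in(0,1)$.

(iv) $\mathbb E|Y(a)|^{q_0}\le C$ for $a=0,1$ and some $q_0>2$, and $\sum_a\mathbb E\,\mathrm{Var}(Y(a)\mid X,S)\ge1/C$.

**Remark 1.** Part (iii) is stronger than the $o_P(n)$ condition in JLMZ. It holds for all four designs they consider: simple random sampling, the two biased-coin designs, and stratified block randomization (Bugni, Canay and Shaikh, 2018). Given $(A^{(n)},S^{(n)})$, the observations $O_i=(X_i,Y_i)$ are independent, and $X_i$ has the same law in both arms of a stratum.

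For $i\in\aleph_{a,s}$, let $c_i=(2a-1)n_s/n_{a,s}$. These weights sum to zero in each stratum. The unadjusted estimator is $\hat\tau^{unadj}=n^{-1}\sum_ic_iY_i=\sum_s\hat p_s\hat\tau_s^{unadj}$, where $\hat\tau_s^{unadj}$ is the difference in means in stratum $s$.

## 3 Leave-One-Out Adjustments with Many Regressors

### 3.1 Estimators

A *regression* in stratum $s$ consists of regressors $Z_i=z(X_i)\in\mathbb R^{k_n}$, a nonrandom penalty $\Lambda\succeq0$, weights $\omega_i=\omega(A_i)\in[0,1]$ and responses $y_i=b(A_i)Y_i$. The functions $\omega\not\equiv0$ and $b$ are fixed, while $z$ and $\Lambda$ may depend on $n$. Outside stratum $s$, set $Z_i$, $\omega_i$ and $y_i$ to zero. This covers OLS and ridge, fitted in one arm or pooled over both.

Superscripts denote deleted units:
$$G^I=\Lambda+\sum_{i\notin I}\omega_iZ_iZ_i^\top,\qquad \beta^I=(G^I)^{-1}\sum_{i\notin I}\omega_iZ_iy_i .$$
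We omit $I=\emptyset$. Define the leave-one-out fitted value, and its change when a second unit is deleted, by
$$f_i=Z_i^\top\beta^{i},\qquad d_{ij}=Z_i^\top(\beta^i-\beta^{ij}).$$
Fix $J$ regressions, indexed by $m$. For $\theta\in\mathbb R^J$, let
$$\hat\tau(\theta)=\frac1n\sum_ic_i\tilde Y_i,\qquad \tilde Y_i=Y_i-\sum_m\theta_mf_{m,i}.$$
The leading case fits one regression in each cell, with $b=1$, and gives it the coefficient $1-n_{a,s}/n_s$. The result, denoted $\hat\tau^{loo}$, is the augmented inverse propensity weighted estimator with leave-one-out predictions. Let $\theta^{loo}$ have entries $1-\pi_{a,s}$.

Let $\hat\psi_j$ be $c_j$ times the deviation of $\tilde Y_j$ from its cell mean, and let $W_j=\sum_m\theta_m\sum_{i\ne j}c_id_{m,ij}$. Our variance estimator is
$$\hat\sigma^2(\theta)=\frac1n\sum_j\hat\psi_j(\hat\psi_j-W_j)+\sum_s\hat p_s(\hat\tau_s^{unadj}-\hat\tau^{unadj})^2 .$$
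The term $W_j$ is the effect of unit $j$ on the adjustments of the other units. By (E.1) and (E.3), it can be computed without refitting.

### 3.2 Asymptotic Properties

The next two assumptions apply to each regression. They concern independent samples with given cell sizes, and must hold uniformly over $|n_{a,s}-np_s\pi_{a,s}|\le n^{2/3}$. Write $\Sigma=\mathbb E(ZZ^\top\mid S=s)$ and $B=\Lambda+n\Sigma$.

**Assumption 2.** $B$ is invertible, and for some $1\le\rho_n=n^{o(1)}$, w.o.p. $G\succeq B/\rho_n$ and $\sum_iZ_iZ_i^\top\preceq\rho_nB$.

**Assumption 3.** For some $\eta>0$ and all large $n$, $\mathbb P(\max_i|f_i|>n^{1/2-\eta})\le n^{-\eta}$.

Neither assumption involves a model for the outcome. The following conditions are sufficient; all are conditional on $S=s$.

**Proposition 3.1.** *Assumption 2 holds in either of these cases.*

*(a) (Ridge, any $k_n$.) $\Lambda\succ0$ and $\mathbb E(Z^\top\Lambda^{-1}Z)^r\prec1$ for every $r$.*

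*(b) (OLS.) $\Lambda=0$, $\Sigma\succ0$, and $\mathbb E(Z^\top\Sigma^{-1}Z/n)^r\prec1$ for every $r$. Also $\mathbb P(|v^\top Z|\le t)\le Ct$ whenever $t>0$ and $v^\top\Sigma v=1$, and $\limsup k_n/n<p_s\sum_{a:\omega(a)>0}\pi_{a,s}$.*

*Given Assumptions 1(iv) and 2, Assumption 3 holds in any of these cases.*

*(c) For some $q_1>2$, $\mathbb E|v^\top Z|^{q_1}\le C(v^\top\Sigma v)^{q_1/2}$ for all $v$.*

*(d) $Z$ consists of the indicators of a partition, and $\Lambda$ is diagonal.*

*(e) $\Lambda\succ0$ and $Z^\top\Lambda^{-1}Z\le n^{-\eta}$.*

**Remark 2.** Case (a) includes all regressors with bounded entries, with a penalty as small as $\Lambda=(k_n/\log n)I$. Cases (b) and (c) include $Z=(1,X^\top)^\top$ with nondegenerate log-concave $X$, for every limiting ratio of $k_n$ to the cell size below one. In case (e), and in case (d) with $\Lambda=I$, both assumptions hold with no further condition on the covariate distribution.

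**Theorem 3.1.** *Suppose Assumptions 1–3 hold. There are deterministic convex quadratic functions $\sigma_n^2(\theta)$, bounded below by a positive constant, such that for every bounded $\Theta\subset\mathbb R^J$ and every deterministic sequence $\theta_n\in\Theta$,*
$$\frac{\sqrt n(\hat\tau(\theta_n)-\tau)}{\sigma_n(\theta_n)}\rightsquigarrow\mathcal N(0,1),\qquad \sup_{\theta\in\Theta}|\hat\sigma^2(\theta)-\sigma_n^2(\theta)|\xrightarrow{p}0 .$$
*In particular, $\sqrt n(\hat\tau^{loo}-\tau)/\hat\sigma(\theta^{loo})\rightsquigarrow\mathcal N(0,1)$.*

The variance need not converge, so no random matrix limit is assumed. Assumption 3, on the other hand, cannot be dropped even when $k_n=1$.

**Example 1.** Take one stratum with half of the units treated. Let $Z=X=\xi+\sqrt n\,U$ and $Y(a)=\xi+\varsigma\epsilon$, where $\xi$ is a random sign, $U$ is Bernoulli$(1/n)$, $\epsilon$ is standard normal, and the three are independent. Fit OLS in each arm. Assumptions 1 and 2 hold.

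With probability tending to $1/e$, no unit has $U=1$. Both slopes then tend to one, and $\sqrt n\hat\tau^{loo}\rightsquigarrow\mathcal N(0,4\varsigma^2)$. With probability tending to $1/(2e)$, exactly one unit has $U=1$ and it is a control. Its two fitted values are about $\sqrt n$, the control slope for the other units tends to $1/3$, and the limit is $\mathcal N(2,4\varsigma^2+4/9)$. For small $\varsigma$, no deterministic rescaling of this mixture is standard normal.

## 4 Optimal Linear Combination Estimator

Let $\Theta$ be a compact convex set containing $0$, and let $\hat\theta$ be a measurable minimizer of $\hat\sigma^2$ over $\Theta$.

**Theorem 4.1.** *Suppose Assumptions 1–3 hold. Then*
$$\frac{\sqrt n(\hat\tau(\hat\theta)-\tau)}{\hat\sigma(\hat\theta)}\rightsquigarrow\mathcal N(0,1),\qquad \hat\sigma^2(\hat\theta)-\min_{\theta\in\Theta}\sigma_n^2(\theta)\xrightarrow{p}0 .$$

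**Remark 3.** The Wald test based on $\hat\tau(\hat\theta)$ thus has exact asymptotic size. The estimator is at least as efficient as $\hat\tau(0)=\hat\tau^{unadj}$, and as $\hat\tau^{loo}$ if $\theta^{loo}\in\Theta$. The regressions may differ in their regressors or penalties, so the theorem also covers data-driven choice from a finite grid of penalties. The minimizer need not be unique.

## 5 Efficiency Bound

Consider the cell-by-cell regressions that define $\hat\tau^{loo}$. For cell $(a,s)$, let $\mathbf Z$ be the design matrix, and put
$$M=I-\mathbf ZG^{-1}\mathbf Z^\top,\qquad Z_+=\sum_{i:S_i=s}Z_i,\qquad h_i=Z_i^\top(G^i)^{-1}Z_i,\qquad g_i=1+\Big(\frac{n_s}{n_{a,s}}-1\Big)(1+h_i).$$
Let $\hat r$ be the vector of in-sample residuals. Since $Y_i-f_i=(1+h_i)\hat r_i$ within the cell,
$$\hat\tau^{loo}=\frac1n\sum_{a,s}(2a-1)\big(Z_+^\top\beta+g^\top\hat r\big).\tag{5.1}$$
For OLS with an intercept, the terms $Z_+^\top\beta$ alone give $\hat\tau^{adj}$.

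Fix the covariate distribution and condition on $(A^{(n)},S^{(n)})$. Suppose that for $i\in\aleph_{a,s}$,
$$Y_i=Z_i^\top\gamma_{a,s}+e_{a,s}(X_i)+\varsigma_{a,s}\epsilon_i ,$$
where the $\epsilon_i$ are independent standard normals and $\varsigma_{a,s}>0$ is fixed. Write $\gamma_{a,s}=\gamma^0_{a,s}+\gamma^1_{a,s}$. Here $\gamma^0_{a,s}\in\ker\Lambda$ is arbitrary, and $\gamma^1_{a,s}\sim\mathcal N(0,\varsigma_{a,s}^2\Lambda^+)$ is drawn independently, with $\Lambda^+$ the pseudoinverse. For OLS, the coefficients are simply unrestricted.

The target is $\tau_n=n^{-1}\sum_i\mathbb E(Y_i(1)-Y_i(0)\mid X_i,S_i)$, computed given the coefficients. Fix $\alpha\in(0,1/2)$ and define
$$\mathcal R(\tilde\tau)=\sup\ n\,\mathbb E\big[(\tilde\tau-\tau_n)^21_{\mathcal E}\big].$$
The supremum is over all $\gamma^0_{a,s}$ and all functions $e_{a,s}$ with $L^{q_0}$ norm at most $n^{-\alpha}$ given $S=s$. The event $\mathcal E$, defined in Appendix B, depends only on the covariates and holds w.o.p. It is included because OLS need not have moments; the lower bound below holds a fortiori without it.

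**Theorem 5.1.** *Suppose Assumption 2 and condition (c) of Proposition 3.1 hold. Let*
$$V_n=\frac1n\sum_{a,s}\varsigma_{a,s}^2\,\mathbb E\big[(Z_+^\top G^{-1}Z_++g^\top Mg)1_{\mathcal E}\big].$$
*Uniformly over cell sizes within $n^{1/2}\log n$ of $np_s\pi_{a,s}$,*
$$\inf_{\tilde\tau}\mathcal R(\tilde\tau)=V_n+o(1),\qquad \mathcal R(\hat\tau^{loo})=V_n+o(1).$$
*The infimum is over all estimators, including those that use the covariate distribution and the noise levels.*

**Remark 4.** For OLS with an intercept, the first term of $V_n$ is the risk of $\hat\tau^{adj}$ under exact linearity. It contains the variance inflation found by JLMZ. The second term is the cost of robustness.

Since $M$ annihilates constants, this cost vanishes when the leverages are asymptotically equal. Gaussian covariates are an example: there $h_i$ is an affine function of an $F$ statistic and has variance $O(1/n)$. In that case (5.1) gives $\hat\tau^{loo}=\hat\tau^{adj}+o_P(n^{-1/2})$ under the outcome model of JLMZ, so nothing is lost. In general the cost is positive, as the next example shows.

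**Example 2.** Take one stratum with half of the units treated. Let $X=U\xi$, where $U$ is Bernoulli$(1/2)$ and $\xi\sim\mathcal N(0,I_k)$ is independent of $U$. Suppose $k/(n/2)\to\kappa\in(0,1/2)$. Let $Z=(1,X^\top)^\top$, $Y(1)=U+\epsilon$ and $Y(0)=\epsilon$, with independent standard normal $\epsilon$. Condition (c) holds. So does Assumption 2, by the proof of (b) applied to the units with $U=1$.

The noise contributes $o_P(1)$ to $\hat\tau^{adj}$, so consider the regression of $U$ on $Z$ among the treated. Among treated units with $U=1$, the column space of the covariates is a uniformly random $k$-dimensional subspace. At intercept $x$, the minimal residual sum of squares divided by $n/2$ therefore tends to $x^2/2+(1-x)^2(1/2-\kappa)$. Hence the intercept tends to $x_*=(1/2-\kappa)/(1-\kappa)$.

The mean fitted value tends to $1/2$ among the treated. It tends to $x_*$ among the controls, whose covariates are centered and independent of the fit. Thus
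$$\hat\tau^{adj}-\tau\xrightarrow{p}-\frac{\kappa}{4(1-\kappa)} .$$
Since $\hat\tau^{loo}$ is consistent, (5.1) and the Cauchy–Schwarz inequality show that $g^\top Mg/n$ is bounded away from zero in probability in the treated cell. By Theorem 5.1, no estimator matches the OLS risk here uniformly over local misspecification.

## 6 Conclusion

Leave-one-out adjustment gives asymptotically exact inference under CARs without an outcome model. It does so with proportionally many OLS regressors or arbitrarily many ridge regressors, and it attains the efficiency bound of Theorem 5.1.

Some limitations remain. For OLS, Assumption 2 is a spectral condition that the leverage bound of JLMZ does not by itself supply. Assumption 3 cannot be dropped for these estimators, and we have not shown that a modified estimator avoids it. The efficiency bound concerns homoskedastic Gaussian errors and the conditional ATE. We report no simulations.

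# Appendix

## A Verifying Assumptions 2 and 3

We prove Proposition 3.1 using the following matrix Bernstein inequality (Tropp, 2015, Theorem 7.7.1). Suppose independent centered symmetric matrices have norm at most $\delta$, and their second moments sum to at most $V$, with $\|V\|_{op}=v$. Then, for $t\ge\sqrt v+\delta/3$, their sum has norm above $t$ with probability at most $8(\operatorname{tr}V/v)\exp\{-t^2/(2v+2\delta t/3)\}$.

**(a)** By Markov's inequality, $Z^\top\Lambda^{-1}Z\le\lambda_n$ w.o.p. for some $1\le\lambda_n=n^{o(1)}$. Truncate $Z$ at this level, and let $\tilde\Sigma$ be its new second moment matrix. By Cauchy–Schwarz, $n(\Sigma-\tilde\Sigma)\preceq\Lambda$ for large $n$.

Take $N\asymp n$ observations, and put $\delta=(\log n)^{-2}$ and $B_1=N\tilde\Sigma+\lambda_n\delta^{-1}\Lambda$. The matrices $B_1^{-1/2}(Z_iZ_i^\top-\tilde\Sigma)B_1^{-1/2}$ have norm at most $\delta$. We may take $V$ with norm $\delta$ and trace at most $N\delta^2+\delta$. Hence w.o.p.
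$$-B_1/2\preceq\sum_iZ_iZ_i^\top-N\tilde\Sigma\preceq B_1/2 .$$
Also $B/C\preceq B_1\preceq n^{o(1)}B$. Apply the upper bound to the whole stratum and the lower bound to an arm with positive weight.

**(b)** Normalize $\Sigma=I$. The upper bound in (a), with $nI$ in place of $\Lambda$, gives $\sum_iZ_iZ_i^\top\preceq n\lambda_nI$ w.o.p., for some $1\le\lambda_n=n^{o(1)}$.

Let $N$ units have positive weight, so $k_n\le(1-\eta)N$. For a unit vector $v$ we have $\mathbb Ee^{-(v^\top Z)^2/t^2}\le Ct$. Summing over these $N$ units,
$$\mathbb P\Big(\sum_i(v^\top Z_i)^2\le4t^2N\Big)\le(Ct)^N.$$
The unit sphere has a net of mesh $t\sqrt{N/(n\lambda_n)}$ with at most $(C\sqrt{\lambda_n}/t)^{k_n}$ points. On the event of the upper bound, the smallest eigenvalue of the Gram matrix of these units therefore exceeds $t^2N$, except with probability $(C\sqrt{\lambda_n}\,t^\eta)^N$. Take $t=(2C\sqrt{\lambda_n})^{-1/\eta}$, which is $n^{-o(1)}$.

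**(c)–(e)** We have $\beta^{i\top}G^i\beta^i\le\|y\|_2^2$. In case (c), assume $q_1\le q_0$ and use the independence of $Z_i$ and $\beta^i$:
$$\mathbb E|f_i|^{q_1}1\{G^i\succeq B/\rho_n\}\prec\mathbb E(\|y\|_2^2/n)^{q_1/2}\le C.$$
A union bound finishes the proof. In case (d), $|f_i|\le\|y\|_\infty$. In case (e), $|f_i|\le n^{-\eta/2}\|y\|_2$. Markov's inequality applies in both. ∎

## B Proof of Theorem 3.1

The following conventions apply in Appendices B–E.

We condition on $(A^{(n)},S^{(n)})$. By Assumption 1, we may suppose that each cell size is within $n^{1/2}\log n$ of $np_s\pi_{a,s}$. We allow all such vectors $\mathbf n$ of cell sizes, whether or not they sum to $n$, and define $c_i$ from $\mathbf n$.

Let $\mathcal E_0$ be the event that, for every regression, $\sum_iZ_iZ_i^\top\preceq\rho_nB$ and $G^I\succeq B/\rho_n$ for all $|I|\le3$. It holds w.o.p. by a union bound. Replace $Z_i$ by $Z_i1\{Z_i^\top B^{-1}Z_i\le\rho_n\}$, and replace $(G^I)^{-1}$ by zero whenever $G^I\succeq B/\rho_n$ fails. Nothing changes on $\mathcal E_0$. With $\mu_i=\mathbb EZ_i$, we now always have
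$$Z_i^\top(G^I)^{-1}Z_j\prec1,\qquad \beta^{I\top}B\beta^I\prec\|y\|_2^2,\qquad n\mu_i\mu_i^\top\preceq B,\qquad \sum_ic_i\mu_i=0.\tag{B.1}$$
Let $\mathcal E$ be the intersection of $\mathcal E_0$ with the w.o.p. event in Lemma E.1. Put
$$K=1+\|Y\|_\infty+\max_{m,i}|f_{m,i}|,\qquad L=\sqrt n+\|Y\|_2,\qquad q=\min\{3,1+q_0/2\}.$$
Then $\mathbb EL^{q_0}\le Cn^{q_0/2}$. Every outcome-dependent expression integrated below is bounded by $n^CL^q$. By Hölder's inequality, $\mathcal E^c$ therefore contributes less than any power of $n$, and we omit it.

Fix $\theta$ in a bounded set. Define
$$\psi_j=c_j\Big\{Y_j-\mathbb EY_j-\sum_m\theta_m(Z_{m,j}-\mu_{m,j})^\top\beta_m^j\Big\},\qquad \delta_j=c_j\sum_m\theta_m\mu_{m,j}^\top(\beta_m^j-\beta_m).$$
The variable $\psi_j$ has conditional mean zero given the other observations. By (B.1),
$$F:=\sum_ic_i(\tilde Y_i-\mathbb EY_i)=\sum_j\psi_j-\sum_j\delta_j.\tag{B.2}$$
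Put $\Delta_j=\psi_j-W_j$. Then $F^j:=F-\Delta_j$ does not depend on $O_j$, since
$$F^j=\sum_{i\ne j}c_i\Big(Y_i-\mathbb EY_i-\sum_m\theta_mZ_{m,i}^\top\beta_m^{ij}\Big)-c_j\sum_m\theta_m\mu_{m,j}^\top\beta_m^j .$$
Let $\Gamma=\sum_j\psi_j\Delta_j$. Define $\psi_j^l$, $W_j^l$, $\Delta_j^l$ and $\Gamma^l$ by deleting unit $l$ while keeping the $c_i$ unchanged. Let $P_{jl}=\psi_j-\psi_j^l$ and $H_{jl}=\Delta_j-\Delta_j^l$, with zero diagonals.

Lemma E.2 gives $K\prec L$ on $\mathcal E$. Assumptions 1(iv) and 3 give $\mathbb P(K>n^{1/2-\eta})\le n^{-\eta}$. Splitting on this event and using Hölder's inequality, we obtain
$$\mathbb E(KL)^{q/2}+\mathbb EK^{q-2}L^2\le n^{q/2-\eta}.\tag{B.3}$$

**Step 1: Concentration of $\Gamma$.** We have
$$\Gamma-\Gamma^l=\psi_l\Delta_l+\sum_j(P_{jl}\Delta_j+\psi_jH_{jl}-P_{jl}H_{jl}).$$
By Lemma E.2,
$$\Big(\sum_l(\Gamma-\Gamma^l)^2\Big)^{1/2}\le(\|\psi\|_\infty+\|P\|_{op})\|\Delta\|_2+\|H\|_{op}(\|\psi\|_2+\|P\|_F)\prec KL.\tag{B.4}$$
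Let $\mathbb E_l$ denote expectation given $O_1,\dots,O_l$. The martingale differences of $\Gamma$ are $(\mathbb E_l-\mathbb E_{l-1})(\Gamma-\Gamma^l)$.

We use two inequalities valid for $1<r<\infty$. The $L^r$ norm of a centered martingale is at most $C_r$ times that of its square function (Burkholder, 1973). For arbitrary variables $U_l$,
$$\Big\|\Big(\sum_l(\mathbb E_lU_l)^2\Big)^{1/2}\Big\|_{L^r}\le C_r\Big\|\Big(\sum_lU_l^2\Big)^{1/2}\Big\|_{L^r}$$
(Stein, 1970, Chapter IV). Taking $r=q/2$ and using (B.3) and (B.4) gives
$$\mathbb E|\Gamma-\mathbb E\Gamma|\le n^{1-\eta}.\tag{B.5}$$
Let $v_{\mathbf n}(\theta)=n^{-1}\mathbb E(\sum_j\psi_j)^2$, a convex quadratic in $\theta$. Since $\mathbb E\psi_jF^j=0$, we have $\mathbb E\Gamma=\mathbb E(F\sum_j\psi_j)$. By (B.2) and Lemmas E.2 and E.3, $\mathbb E\Gamma/n=v_{\mathbf n}+O(n^{-\eta})$.

**Step 2: Conditional normality.** Let $\varphi(t)=\mathbb Ee^{\mathrm itF/\sqrt n}$. We use $\mathbb E\psi_je^{\mathrm itF^j/\sqrt n}=0$ and $|1-e^{-\mathrm ix}-\mathrm ix|\le C|x|^{q-1}$. Uniformly for bounded $t$,
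$$\varphi'(t)=-\frac tn\mathbb E\big[\Gamma e^{\mathrm itF/\sqrt n}\big]+O\Big(n^{-q/2}\mathbb E\sum_j|\psi_j||\Delta_j|^{q-1}+n^{-1/2}\mathbb E\|\delta\|_1\Big).$$
Lemma E.2 gives $\sum_j|\psi_j||\Delta_j|^{q-1}\prec K^{q-2}L^2$ and $\|\delta\|_1\prec L/\sqrt n$. Hence, by (B.3) and (B.5), $\varphi'(t)=-tv_{\mathbf n}\varphi(t)+O(n^{-\eta})$. Since $v_{\mathbf n}\ge0$, integration gives
$$\varphi(t)=e^{-v_{\mathbf n}t^2/2}+O(n^{-\eta}).\tag{B.6}$$

**Step 3: Dependence on the cell sizes.** By exchangeability within cells, (B.3) and (B.4),
$$|\mathbb E\Gamma-\mathbb E\Gamma^l|\prec n^{-1/2}\mathbb EKL\le n^{1/2-\eta}.$$
The statistic $\Gamma^l$ is the statistic $\Gamma$ of the reduced sample, except that the $c_i$ have not been updated. The update is $O(1/n)$ in each entry. By Lemma E.2 applied to the reduced sample, it changes $\psi$ by $\prec L/n$ and $W$ by $\prec K/\sqrt n$ in Euclidean norm. It therefore changes $\Gamma$ by $\prec KL/\sqrt n$.

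Thus changing one cell size by one changes $\mathbb E\Gamma/n$ by $O(n^{-1/2-\eta})$. Let $\mathbf n^*=(\lfloor np_s\pi_{a,s}\rfloor)_{a,s}$. It is $O(n^{1/2}\log n)$ such steps from $\mathbf n$, so
$$v_{\mathbf n}(\theta)=v_{\mathbf n^*}(\theta)+O(n^{-\eta}).\tag{B.7}$$
Both sides are quadratic in $\theta$, so the same estimate holds for their coefficients.

**Step 4: Unconditional normality.** Let $\tau_s=\mathbb E(Y(1)-Y(0)\mid S=s)$ and $\Sigma_{\mathcal W}=\sum_sp_s(\tau_s-\tau)^2$. Define
$$\sigma_n^2(\theta)=v_{\mathbf n^*}(\theta)+\Sigma_{\mathcal W}.$$
We have $\sqrt n(\hat\tau(\theta)-\tau)=F/\sqrt n+\mathcal W_n$, where $\mathcal W_n=n^{-1/2}\sum_i(\tau_{S_i}-\tau)$. This is a normalized sum of bounded i.i.d. variables and is a function of $S^{(n)}$. By (B.6) and (B.7), the characteristic function of $\sqrt n(\hat\tau(\theta)-\tau)$ is $e^{-\sigma_n^2t^2/2}+o(1)$, uniformly for bounded $t$ and $\theta$.

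It remains to bound $\sigma_n^2$ below. Put $\varepsilon_i=Y_i-\mathbb E(Y_i\mid X_i)$. Conditional centering gives $\mathbb E\psi_j\varepsilon_i=0$ for $i\ne j$, and $\mathbb E\psi_j\varepsilon_j=c_j\mathbb E\varepsilon_j^2$. Cauchy–Schwarz with $\sum_ic_i\varepsilon_i$ yields
$$v_{\mathbf n^*}\ge n^{-1}\sum_ic_i^2\mathbb E\varepsilon_i^2\ge1/C.$$
This proves the first claim.

**Step 5: The variance estimator.** Let $\Pi$ be the projection onto vectors that are constant on cells. Then $\hat\psi=(I-\Pi)(\psi-\delta)$. Lemma E.3 gives $\mathbb E\|\Pi\psi\|_2^2\prec1$, so $\|\hat\psi-\psi\|_2=O_P(n^{o(1)})$. By Lemma E.2,
$$\sum_j\hat\psi_j(\hat\psi_j-W_j)-\Gamma=O_P(n^{1/2+o(1)}).$$
The second term of $\hat\sigma^2$ equals $\Sigma_{\mathcal W}+o_P(1)$. With (B.5) and (B.7), this proves consistency at each $\theta$. Uniformity follows because a quadratic is determined by its values at finitely many fixed points.

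Finally, the coefficients of $\hat\tau^{loo}$ differ from $\theta^{loo}$ by $O_P(n^{-1/2})$. By (B.2) and Lemmas E.2 and E.3, $n^{-1/2}\sum_ic_if_{m,i}=O_P(n^{o(1)})$. Hence $\hat\tau^{loo}=\hat\tau(\theta^{loo})+o_P(n^{-1/2})$. ∎

## C Proof of Theorem 4.1

Let $\theta_n^*$ minimize $\sigma_n^2$ over $\Theta$, and let $Q_n$ be the matrix of the quadratic part of $\sigma_n^2$. Uniform consistency gives the second claim. Together with the first-order condition at $\theta_n^*$, it also gives
$$(\hat\theta-\theta_n^*)^\top Q_n(\hat\theta-\theta_n^*)\le\sigma_n^2(\hat\theta)-\sigma_n^2(\theta_n^*)=o_P(1).$$
Let $\Psi$ be the gradient of the affine map $\theta\mapsto n^{-1/2}\sum_j\psi_j$. By (B.7), $\mathbb E\Psi\Psi^\top=Q_n+O(n^{-\eta})$, so $(Q_n+n^{-\eta}I)^{-1/2}\Psi=O_P(1)$. By (B.2) and Cauchy–Schwarz,
$$\sqrt n(\hat\tau(\hat\theta)-\hat\tau(\theta_n^*))=(\hat\theta-\theta_n^*)^\top\Psi+o_P(1)=o_P(1).$$
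Now apply Theorem 3.1 at $\theta_n^*$. ∎

## D Proof of Theorem 5.1

We work in one cell and suppress its index. For a function $e$, write $\mathbf e$ for its values in the cell, and let
$$\Xi(e)=Z_+^\top G^{-1}\mathbf Z^\top\mathbf e+g^\top M\mathbf e-\sum_{i:S_i=s}e(X_i).$$
By the algebra behind (5.1), on $\mathcal E$,
$$\Xi(e)=(2a-1)\Big(1-\frac{n_{a,s}}{n_s}\Big)\sum_{i:S_i=s}c_i(e(X_i)-f_i),$$
where the $f_i$ are fitted to the outcomes $e(X_i)$. The sum is the statistic $F$ for these outcomes. Thus (B.2), Lemmas E.2 and E.3, and linearity give
$$\mathbb E\,\Xi(e)^21_{\mathcal E}\prec n\|e\|_{L^{q_0}}^2.\tag{D.1}$$

**Step 1: Upper bound.** When $e=0$, the cell contributes $\pm\{Z_+^\top(\beta-\gamma)+g^\top\hat r\}$ to $n(\hat\tau^{loo}-\tau_n)$, where
$$\beta-\gamma=G^{-1}(\varsigma\mathbf Z^\top\epsilon-\Lambda\gamma),\qquad \hat r=\varsigma\epsilon-\mathbf Z(\beta-\gamma).$$
We have $\Lambda\gamma\sim\mathcal N(0,\varsigma^2\Lambda)$. Given the covariates, the two displayed vectors are therefore centered and uncorrelated, with covariance matrices $\varsigma^2G^{-1}$ and $\varsigma^2M$. Different cells are conditionally independent, so the risk at $e=0$ is $V_n$.

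A nonzero $e$ adds $\pm\Xi(e)$, which is a function of the covariates. By (D.1), it adds $\prec n^{-2\alpha}$ to the risk.

**Step 2: The least favorable direction.** For $i$ in the cell, let $\bar g(x)=\mathbb E(g_i\mid X_i=x)$. Then $1\le\bar g\prec1$. We also write $\bar g$ for the vector of its values in the cell. We may assume $q_1\le4$.

For $i\ne l$ in the cell, (E.2) gives $(h_i^l-h_i)^2\prec T_{il}^4\prec|T_{il}|^{q_1}$ on $\mathcal E$. Here $T_{il}=Z_i^\top v$, where $v=(G^i)^{-1}Z_l$ is independent of $Z_i$ and $v^\top Bv\prec1$. Condition (c) thus gives $\mathbb E|T_{il}|^{q_1}\prec n^{-q_1/2}$. By the Efron–Stein inequality conditional on $X_i$,
$$\mathbb E\|g-\bar g\|_2^2\le C\sum_{i\ne l}\mathbb E(h_i^l-h_i)^2\prec n^{2-q_1/2}.\tag{D.2}$$

**Step 3: Lower bound.** Independently in each cell, take $e=t\bar g$, and give $t$ the density $t_0^{-1}\cos^2(\pi t/2t_0)$ on $[-t_0,t_0]$, where $t_0=n^{-\alpha}/\sup\bar g$. The Fisher information of this density is $\pi^2/t_0^2$. Put $\iota=\varsigma^2\pi^2/t_0^2$, so that $\iota\prec n^{2\alpha}$. Give $\gamma^0$ a Gaussian prior on $\ker\Lambda$ whose variance will tend to infinity. The resulting Bayes risk is a lower bound for $\mathcal R(\tilde\tau)$.

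Given the covariates, the model is Gaussian and linear in $(\gamma,t)$, and $n\tau_n$ is linear in these parameters. We use the van Trees inequality (Gill and Levit, 1995): any estimator of $\ell^\top\vartheta$ has Bayes risk at least $\ell^\top(\mathcal I+\mathcal I_0)^{-1}\ell$, where $\mathcal I$ and $\mathcal I_0$ are the information matrices of the data and the prior.

These matrices are block diagonal across cells. In the limit of the prior on $\gamma^0$, the block and the vector for one cell are
$$\varsigma^{-2}\begin{pmatrix}G&\mathbf Z^\top\bar g\\ \bar g^\top\mathbf Z&\bar g^\top\bar g+\iota\end{pmatrix},\qquad \ell=\pm\begin{pmatrix}Z_+\\ \sum_{i:S_i=s}\bar g(X_i)\end{pmatrix}.$$
By block inversion, the cell contributes $\varsigma^2$ times
$$Z_+^\top G^{-1}Z_++\frac{(g^\top M\bar g-\Xi(\bar g))^2}{\bar g^\top M\bar g+\iota}\ \ge\ Z_+^\top G^{-1}Z_++g^\top Mg-\|g-\bar g\|_2^2-2|\Xi(\bar g)|-\iota .$$
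The inequality uses $x^2/y\ge2x-y$ and $0\preceq M\preceq I$. By (D.1) and (D.2), the last three terms have expectation $o(n)$ on $\mathcal E$. Integrate over $\mathcal E$, using monotone convergence for the limit of the prior. Summing over cells and dividing by $n$ gives $\mathcal R(\tilde\tau)\ge V_n-o(1)$. ∎

## E Technical Lemmas

This appendix does not use Assumption 3. We work with one regression on $\mathcal E_0$. For distinct $i,j\notin I$, define
$$u_i^I=y_i-Z_i^\top\beta^{Ii},\qquad h_i^I=Z_i^\top(G^{Ii})^{-1}Z_i,\qquad T^I_{ij}=\omega_jZ_i^\top(G^{Ii})^{-1}Z_j,\qquad d^I_{ij}=u_i^{Ij}-u_i^I .$$
Set $T_{ii}=d_{ii}=0$. The normal equations and the resolvent identity give
$$\beta^I-\beta^{Ij}=\omega_j(G^I)^{-1}Z_ju_j^I,\qquad (G^{Ij})^{-1}-(G^I)^{-1}=\omega_j(G^I)^{-1}Z_jZ_j^\top(G^{Ij})^{-1}.$$
It follows that, for distinct indices,
$$d^I_{ij}=T^I_{ij}u_j^{Ii},\qquad T^l_{ij}=T_{ij}+T_{il}T^i_{lj},\qquad T_{ij}=(1+\omega_ih_i)\omega_jZ_i^\top G^{-1}Z_j .\tag{E.1}$$
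The resolvent identity also gives
$$\omega_i(h_i^{Ij}-h_i^I)=T^I_{ij}T^I_{ji}(1+\omega_ih_i^{Ij}).\tag{E.2}$$
Hence, for $|I|\le1$,
$$\zeta^I_{ij}:=\frac1{1-T^I_{ij}T^I_{ji}}=\frac{1+\omega_ih_i^{Ij}}{1+\omega_ih_i^I}\prec1.$$
Solving (E.1) together with the same equations with two indices exchanged yields
$$u_j^{Ii}=\zeta^I_{ij}(u_j^I+T^I_{ji}u_i^I),\qquad T^j_{il}=\zeta_{ij}(T_{il}+T_{ij}T_{jl}).\tag{E.3}$$
Moreover, subtracting $d_{ij}=T_{ij}u_j^i$ from $d^l_{ij}=T^l_{ij}u_j^{il}$ gives
$$d^l_{ij}-d_{ij}=T_{il}d^i_{lj}+T_{ij}d^i_{jl}.\tag{E.4}$$

Let $t_{ij}=|Z_i^\top G^{-1}Z_j|$ for $i\ne j$, and $t_{ii}=0$. The matrix $(Z_i^\top G^{-1}Z_j)_{i,j}$ has operator norm at most $\rho_n^2$. Therefore
$$\|T\|_{op}\prec1,\qquad T_{ij}\prec t_{ij},\qquad \sum_jt_{ij}^2\prec1 .$$
Since $u=y-Ty$, we also have $\|u\|_2\prec L$. By (B.1), for $|I|\le3$ and every $i$,
$$\sum_l\big(\mu_i^\top(G^I)^{-1}Z_l\big)^2\prec1/n.\tag{E.5}$$

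Call a matrix *thin* if its absolute row and column sums are $\prec1$. By Schur's test, a thin matrix has operator norm $\prec1$. The matrices with entries
$$t_{jl}^2,\qquad t_{jl}^2\sum_it_{ij}t_{il},\qquad \sum_it_{ij}^2t_{il}^2,\qquad t_{jl}\sum_it_{ij}^2t_{il}\tag{E.6}$$
are thin, as are their transposes. For the last one, the sum over $l$ is bounded by Cauchy–Schwarz, and the sum over $j$ is at most $\|t\circ t\|_{op}\|t_{\cdot l}\|_2^2$.

**Lemma E.1.** *Let $w=T^\top c$. Then $\|w\|_\infty\prec1$ w.o.p.*

*Proof.* Fix $j$. Put $\nu^I=\omega_j(G^I)^{-1}Z_j$ and $\xi_l=c_l(Z_l-\mu_l)^\top\nu^l$ for $l\ne j$. Each $\xi_l$ has conditional mean zero given the observations other than $O_l$.

We have $\nu^l-\nu=\omega_lG^{-1}Z_lT_{lj}$. So (B.1) and (E.5) give
$$w_j-\sum_{l\ne j}\xi_l=\sum_{l\ne j}c_l\mu_l^\top(\nu^l-\nu)-c_j\mu_j^\top\nu\prec n^{-1/2}.$$
Let $w_j^l=\sum_{i\ne j,l}c_iT^l_{ij}$, which does not depend on $O_l$. Two applications of (E.1) give
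$$w_j-w_j^l=c_lT_{lj}-T_{lj}(w_l-c_jT_{jl})-\sum_{i\ne j,l}c_iT_{il}T_{li}T^l_{ij}.$$
Put $a_{jl}=t_{jl}+\sum_it_{ij}t_{il}^2+n^{-1/2}$. By (E.3), $w_j-w_j^l\prec a_{jl}(1+|w_l|)$. Also $\xi_l\prec a_{jl}$.

The matrix $(a_{jl}^2)$ is thin. Indeed, the rows of $t(t\circ t)$ have Euclidean norm $\prec1$ because $\|t\circ t\|_{op}\prec1$. The same holds for its columns by Minkowski's inequality.

Fix an integer $r\ge1$. Since $\mathbb E\xi_l(w_j^l)^{2r-1}=0$, we obtain
$$\mathbb E\sum_jw_j^{2r}\prec n+\mathbb E\sum_j|w_j|^{2r-1}+\mathbb E\sum_{j,l}a_{jl}^2\big\{(1+|w_l|)|w_j|^{2r-2}+(1+|w_l|)^{2r-1}\big\}.$$
The event $\mathcal E_0^c$ is negligible here because all terms are bounded by a power of $n$. By Young's inequality and thinness, the right side is $\prec n+\mathbb E\sum_j|w_j|^{2r-1}$. Hölder's inequality then gives $\mathbb E\sum_jw_j^{2r}\prec n$. Since $r$ is arbitrary, Markov's inequality proves the lemma. ∎

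**Lemma E.2.** *Let $D=(d_{ij})$. On $\mathcal E$, uniformly for bounded $\theta$,*
$$\|\psi\|_2+\|W\|_2+\|P\|_F\prec L,\qquad \|\delta\|_1\prec L/\sqrt n,$$
$$\|\psi\|_\infty+\|W\|_\infty+\|D\|_{op}+\|P\|_{op}+\|H\|_{op}\prec K\prec L .$$

*Proof.* By linearity it suffices to treat one regression with $\theta=1$. The bound $K\prec L$ and the bounds on $\psi$ follow from $f=Ty$ and $\mu_j^\top\beta^j\prec\|y\|_2/\sqrt n$. The bound on $\delta$ follows from $\beta-\beta^j=\omega_jG^{-1}Z_ju_j$, (E.5) and Cauchy–Schwarz.

*First differences.* By (E.1) and (E.3),
$$d_{ij}=T_{ij}u_j+E_{ij},\qquad E_{ij}=T_{ij}T_{ji}u_i^j\prec t_{ij}^2(|u_i|+|u_j|).$$
Hence $\|D\|_{op}\prec K$ and $\|D\|_F\prec L$. Since $W=w\circ u+E^\top c$, Lemma E.1 gives both bounds on $W$. Next,
$$P_{jl}=-c_j\{d_{jl}-\omega_l\mu_j^\top(G^j)^{-1}Z_lu_l^j\}.$$
By (E.5), the matrix formed by the second term has Frobenius norm $\prec K$. This gives both bounds on $P$.

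*Second differences.* All sums over $i$ below exclude $j$ and $l$, and $j\ne l$. By (E.4),
$$H_{jl}=P_{jl}-c_ld_{lj}+Q_{jl}+Q_{lj},\qquad Q_{jl}=\sum_ic_iT_{ij}d^i_{jl}.$$
It remains to prove $\|Q\|_{op}\prec K$. Deleting the diagonal of a matrix at most doubles its operator norm, so we may ignore diagonals. Applying (E.4) again gives
$$Q_{jl}=(w_j-c_lT_{lj})d_{jl}+T_{jl}\sum_ic_iT_{ij}d^j_{li}+\sum_ic_iT_{ij}T_{ji}d^j_{il}.\tag{E.7}$$
The first term is $\mathrm{diag}(w)D$ plus $K$ times a thin matrix. Its norm is $\prec K$.

By (E.3), $u_l^{ij}\prec K$. Consequently
$$u_l^{ij}-u_l=d_{li}+d^i_{lj}\prec K(t_{il}+t_{jl}).$$
Combining this with (E.1) and (E.3) gives
$$d^j_{li}-T_{li}u_i\prec K(t_{il}+t_{jl})(t_{ij}+t_{il}),\qquad d^j_{il}-T^j_{il}u_l\prec K(t_{il}+t_{jl})^2 .$$
Substitute these approximations into the second and third terms of (E.7). The errors are $K$ times thin matrices, by (E.6).

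The second term becomes $T_{jl}[T\,\mathrm{diag}(c\circ u)\,T]_{lj}$. Its norm is $\prec K$, by Schur's inequality $\|A\circ A'\|_{op}\le\|A\|_{op}\|A'\|_{op}$.

For the third term, let $N_{ji}=c_iT_{ij}T_{ji}\zeta_{ij}$, with zero diagonal. This matrix is thin. By (E.3), the term becomes
$$\{(NT)_{jl}+(NT)_{jj}T_{jl}-N_{jl}T_{lj}T_{jl}\}\,u_l ,$$
which also has norm $\prec K$. ∎

**Lemma E.3.** *For every set $\mathcal J$ of units, $\mathbb E(\sum_{j\in\mathcal J}\psi_j)^2\prec n$.*

*Proof.* Let $i\ne j$. Conditional centering gives $\mathbb E\psi_i^j\psi_j=\mathbb E\psi_i\psi_j^i=\mathbb E\psi_i^j\psi_j^i=0$. Hence $\mathbb E\psi_i\psi_j=\mathbb EP_{ij}P_{ji}$. The second moment is therefore at most $\mathbb E\|\psi\|_2^2+\mathbb E\|P\|_F^2$, and Lemma E.2 applies. ∎
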